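\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Rp}{\mathbb{R}_{+}^\times}

\begin{document}

\title[Picard groups: exactness, range and splitting]{Picard groups of stably projectionless C$^*$-algebras: exactness, range and splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Picard group; Fundamental group; Stably projectionless C$^*$-algebra; Polishable subgroup; Property (T)}
\subjclass[2020]{Primary 46L05, Secondary 46L08; 46L35; 46L36; 46L54}

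\begin{abstract}
Nawata proved that the sequence
\[\begin{CD}
1 @>>> \Out(A) @>>> \Pic(A) @>>> \mathcal{F}(A) @>>> 1
\end{CD}\]
is exact for separable simple exact $\mathcal{Z}$-stable stably projectionless C$^*$-algebras $A$ with a unique tracial state and no unbounded trace. We show that the fundamental groups $\mathcal{F}(A)$ of these algebras are precisely the Polishable subgroups of $\Rp$, and that the cyclic groups are the only ones for which the sequence must split. In particular, $\mathcal{F}(A)$ can be all of $\Rp$ while $A\otimes\mathbb{K}$ has no trace scaling flow. For nuclear algebras in this class which satisfy the UCT, the sequence always splits. Moreover, we observe that exactness of the sequence extends to non-unital algebras with strict comparison by traces, and we show that it fails for some nuclear stably projectionless algebra without strict comparison.
\end{abstract}
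\maketitle

\section{Introduction}
Let $A$ be a $\sigma$-unital C$^*$-algebra. The Picard group $\Pic(A)$ of Brown, Green and Rieffel \cite{BGR} consists of the isomorphism classes of $A$-$A$-equivalence bimodules. It is isomorphic to $\Out(A\otimes\mathbb{K})$ and contains $\Out(A)$. Kodaka \cite{Kod} studied this inclusion for unital algebras. Building on his work, Nawata and Watatani \cite{NW} defined the fundamental group $\mathcal{F}(A)$ of a simple unital C$^*$-algebra with a unique trace. They realized every countable subgroup of $\Rp$ by a separable unital algebra in \cite{NW2}. Nawata \cite{Na1} extended the definition to non-unital algebras, where $\mathcal{F}(A)=\Rp$ is possible for separable $A$. In both cases $\mathcal{F}(A)$ is the group of constants by which automorphisms of $A\otimes\mathbb{K}$ scale the trace.

We call $A$ \textit{monotracial} if it has a unique tracial state and no unbounded trace. The main theorem of \cite{Na} states that
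\begin{equation}\label{eq:seq}
\begin{CD}
1 @>>> \Out(A) @>>> \Pic(A) @>T>> \mathcal{F}(A) @>>> 1
\end{CD}
\end{equation}
is exact if $A$ is simple, exact, stably projectionless and monotracial, has almost stable rank one, and has almost unperforated Cuntz semigroup. The last two conditions hold if $A$ absorbs the Jiang-Su algebra $\mathcal{Z}$. In all the monotracial stably projectionless examples computed in \cite{Na}, the fundamental group is $\Rp$, as for a McDuff II$_1$ factor. Nawata split the sequence for the Razak-Jacelon algebra by means of a trace scaling flow, and left the splitting open for a larger class of examples.

For II$_1$ factors with separable predual, Popa and Vaes observed that the fundamental group is a Polishable subgroup of $\Rp$, and they realized many uncountable proper subgroups \cite{PV1}. They also found a factor with fundamental group $\Rp$ whose stabilization has no trace scaling flow \cite{PV2}. None of this can happen for a McDuff factor. Since the weak closure of a $\mathcal{Z}$-stable monotracial algebra is McDuff, such examples say nothing directly about $\mathcal{Z}$-stable algebras.

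In this paper we shall determine which quotients occur in (\ref{eq:seq}) and which of them force a splitting. Our main result (Theorem \ref{thm:main}) is that a subgroup $H$ of $\Rp$ is the fundamental group of a separable simple exact $\mathcal{Z}$-stable stably projectionless monotracial C$^*$-algebra $A$ if and only if $H$ is Polishable. Moreover, $A$ can be chosen so that $T$ maps every abelian subgroup of $\Pic(A)$ onto a cyclic group. Hence (\ref{eq:seq}) splits for all such $A$ with $\mathcal{F}(A)=H$ if and only if $H$ is cyclic. In contrast, the sequence splits when $A$ is also nuclear and satisfies the universal coefficient theorem (UCT). This last fact (Theorem \ref{thm:nuclear}) answers the question at the end of \cite{Na}. It is a short consequence of \cite{K} and \cite{GL2}, and may be known to experts.

We shall also examine the hypotheses of Nawata's theorem. Regularity is much better understood now. For example, the Toms-Winter conjecture, a case of which is proved in \cite{Na}, has been settled (see \cite{Th} and \cite{EHS}). We deduce from theorems of Thiel \cite{Th} and Lin \cite{Lin} that (\ref{eq:seq}) is exact for every simple non-unital monotracial $A$ with strict comparison by traces, and we give a version for arbitrary trace cones (Theorem \ref{thm:exact}). The statement without any regularity assumption is false: we construct a simple nuclear stably projectionless monotracial $A$ for which $\Out(A)$ is not even normal in $\Pic(A)$ (Theorem \ref{thm:nonexact}).

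The proof of the main result has three steps. In Section \ref{sec:free} we adjoin free semicircular elements to a non-unital algebra, which removes all traces but one and creates no new $K_0$-classes. In Section \ref{sec:rigid} we apply this to $C_r^*(\Lambda)\otimes B$, where $\Lambda$ has property (T) and $B$ is nuclear with many traces. We show that the Picard group of the resulting monotracial algebra still acts on $K_0(B)$ and on all the traces of $B$. In Section \ref{sec:main} we encode $H$ in the pairing between these two objects.

\section{The Picard group}
In this section we shall fix notation and collect the facts that we need on Picard groups and classification.

Let $A$ be a simple $\sigma$-unital C$^*$-algebra. We write $A^s:=A\otimes\mathbb{K}$, and $e_{jk}$ for the matrix units of $\mathbb{K}$. Let $T(A)$ be the cone of densely defined lower semicontinuous traces on $A$. We use the same letter for $\tau\in T(A)$ and for $\tau\otimes\Tr$, and put $d_\tau(a)=\lim_n\tau(a^{1/n})$ for $a\in A^s_+$. The \textit{scale} of $A$ is the function $\Sigma_A(\tau)=\|\tau|_A\|\in[0,\infty]$. Thus $\Sigma_A(\tau)=d_\tau(s)$ for any strictly positive $s\in A$.

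We identify $\Pic(A)$ with $\Out(A^s)$ as in \cite[Corollary 3.5]{BGR}, so that it acts on $T(A)$. If $A$ is monotracial with tracial state $\tau$, define $S(\alpha)\in\Rp$ for $\alpha\in\Aut(A^s)$ by $\tau\circ\alpha=S(\alpha)\tau$. By \cite[Proposition 2.8]{Na}, the map in (\ref{eq:seq}) is $T([\alpha])=S(\alpha)^{-1}$, and $\mathcal{F}(A)$ is the range of $S$. A \textit{trace scaling flow} is a continuous action $\alpha$ of $\mathbb{R}$ on $A^s$ with $S(\alpha_t)=e^{-t}$. Such a flow gives a homomorphic section of $T$.

\begin{lem}\label{lem:stabilizer}
Let $D$ be a simple $\sigma$-unital C$^*$-algebra, $a\in D^s_+$ a nonzero element and $A=\overline{aD^sa}$. Under the isomorphism $\Pic(A)\cong\Out(D^s)$, the subgroup $\Out(A)$ consists of the classes $[\alpha]$ such that $\overline{\alpha(a)D^s}\cong\overline{aD^s}$ as right Hilbert modules.
\end{lem}
\begin{proof}
Put $\mathcal{X}=\overline{aD^s}$, and let $\mathcal{E}_\alpha$ be $D^s$ with the right action twisted by $\alpha$. The class $[\alpha]$ corresponds to $\mathcal{X}\otimes\mathcal{E}_\alpha\otimes\mathcal{X}^*$. By \cite[Proposition 2.1]{Na}, it lies in $\Out(A)$ exactly when this bimodule is isomorphic to $A$ as a right Hilbert module, that is, when $\mathcal{X}\otimes\mathcal{E}_\alpha\cong\mathcal{X}$ as right Hilbert modules. Now $\mathcal{X}\otimes\mathcal{E}_\alpha\cong\overline{\alpha^{-1}(a)D^s}$, and $\Out(A)$ is closed under inverses.
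\end{proof}

A subgroup $H$ of $\Rp$ is \textit{Polishable} if it has a Polish group topology for which the inclusion into $\Rp$ is continuous. The next proposition is the analogue of an observation in \cite{PV1}.

\begin{pro}\label{pro:polishable}
If $A$ is separable, simple and monotracial, then $\mathcal{F}(A)$ is Polishable.
\end{pro}
\begin{proof}
The group $\Aut(A^s)$ is Polish in the point-norm topology. Choose $a\in A_+$ with $\tau(a)=1$. Both $S(\alpha)=\tau(\alpha(a))$ and $S(\alpha)^{-1}=\tau(\alpha^{-1}(a))$ are lower semicontinuous in $\alpha$. Hence $S$ is continuous, and it identifies $\mathcal{F}(A)$ with the Polish group $\Aut(A^s)/\mathrm{Ker}(S)$.
\end{proof}

For a separable simple C$^*$-algebra $B$, let $\mathrm{Aff}\,T(B)$ be the ordered space of continuous linear real functions on $T(B)$, and let $\rho_B:K_0(B)\to\mathrm{Aff}\,T(B)$ be the pairing. Put
$$\Inv(B):=(K_0(B),T(B),\rho_B).$$
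This triple is unchanged by passing to a nonzero hereditary subalgebra or by tensoring with $\mathbb{K}$ or $\mathcal{Z}$. An automorphism of $\Inv(B)$ is a pair $(\kappa,\Phi)$ such that $\kappa\in\Aut(K_0(B))$, $\Phi$ is a linear order automorphism of $\mathrm{Aff}\,T(B)$, and $\Phi\circ\rho_B=\rho_B\circ\kappa$. An automorphism $\beta$ of $B$ induces the pair given by $\kappa=K_0(\beta)$ and $\Phi(f)(\tau)=f(\tau\circ\beta)$. This pair is trivial if $\beta$ is implemented by a unitary multiplier.

We say that $B$ is \textit{classifiable} if it is separable, simple, nuclear, $\mathcal{Z}$-stable and satisfies the UCT. For parts (i) and (ii) of the following theorem, see \cite{Ell} and \cite[Section 5]{GL1}. Part (iii) is from \cite{GL2}. See also the survey \cite[Section 5]{GLN}.

\begin{thm}\label{thm:classification}
(i) If $B$ is classifiable and stably projectionless, then no function in the range of $\rho_B$ is strictly positive on $T(B)\setminus\{0\}$.

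(ii) Let $\Delta$ be a metrizable Choquet simplex, $G$ a countable abelian group and $\rho:G\to\mathrm{Aff}\,\Delta$ a homomorphism whose range contains no strictly positive function. Then there is a classifiable stably projectionless $B$ with no unbounded trace and tracial state space $\Delta$, such that $K_1(B)=0$ and $(K_0(B),\rho_B)=(G,\rho)$.

(iii) Classifiable stably projectionless C$^*$-algebras are determined up to isomorphism by $(K_0(B),K_1(B),T(B),\Sigma_B,\rho_B)$.
\end{thm}

\section{The Cuntz semigroup and exactness}
In this section we shall weaken the hypotheses of \cite[Theorem 4.1]{Na}, and then show that comparison cannot simply be omitted.

We write $\precsim$ and $\sim$ for Cuntz subequivalence and equivalence. A C$^*$-algebra $A$ has \textit{strict comparison by traces} if $a\precsim b$ whenever $a,b\in A^s_+$ and there is $\gamma\in(0,1)$ with $d_\tau(a)\leq\gamma d_\tau(b)$ for all lower semicontinuous traces $\tau$. Equivalently, $\mathrm{Cu}(A)$ is almost unperforated and all lower semicontinuous $2$-quasitraces are traces \cite[Theorem 3.6 and Remark 3.7]{NR}. The condition on quasitraces holds for exact algebras \cite{Haa}. Therefore the following theorem contains \cite[Theorem 4.1]{Na}.

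\begin{thm}\label{thm:exact}
Let $A$ be a simple $\sigma$-unital non-unital C$^*$-algebra with $T(A)\neq\{0\}$ and with strict comparison by traces. Then $\Out(A)$ is the stabilizer of $\Sigma_A$ in $\Pic(A)$. In particular, if $A$ is monotracial, then (\ref{eq:seq}) is exact.
\end{thm}
\begin{proof}
Since $\Pic(\mathbb{K})$ is trivial, we may assume that $A$ is non-elementary. Then $A$ has the global Glimm property, by simplicity and Glimm's lemma. Thiel \cite{Th} proved that this property and strict comparison by traces imply pureness, which means that $\mathrm{Cu}(A)$ is almost unperforated and almost divisible. Lin \cite[Corollary 1.3]{Lin} proved that finite separable simple pure C$^*$-algebras have stable rank one. By the usual L\"owenheim-Skolem argument, $A$ is a directed union of such algebras. Hence $A$ has stable rank one.

Clearly $\Out(A)$ fixes $\Sigma_A$. Conversely, suppose that $\alpha\in\Aut(A^s)$ fixes $\Sigma_A$. Let $s\in A$ be strictly positive, and put $a=s\otimes e_{11}$ and $b=\alpha(a)$. Then $d_\tau(a)=d_\tau(b)$ for all $\tau$. As $A$ is non-unital, $0$ is not isolated in the spectrum of $a$. So for $\epsilon>0$ there is a nonzero positive $c\in C^*(a)$ orthogonal to $(a-\epsilon)_+$. By simplicity, $[(a-\epsilon)_+]\leq m[c]$ for some $m$. It follows that
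$$d_\tau((a-\epsilon)_+)\leq\frac{m}{m+1}d_\tau(a)=\frac{m}{m+1}d_\tau(b)$$
for all $\tau$, so that $(a-\epsilon)_+\precsim b$. Thus $a\precsim b$, and $a\sim b$ by symmetry. In stable rank one this gives $\overline{aA^s}\cong\overline{bA^s}$ by \cite[Theorem 3]{CEI}. Lemma \ref{lem:stabilizer} shows that $[\alpha]\in\Out(A)$.

If $A$ is monotracial, then the stabilizer of $\Sigma_A$ is $\mathrm{Ker}(T)$.
\end{proof}

Non-unitality is needed, by \cite[Remark 4.3]{Na}. For comparison, we shall combine the Euler class argument of Villadsen \cite{V} with the smallest building block of Razak \cite{Raz}. Stably projectionless algebras without strict comparison were first constructed by Tikuisis \cite{Ti}. Here we also need a unique trace and a group of symmetries.

Put
$$R:=\{f\in C([0,1],M_2)\;|\;f(0)=\mathrm{diag}(c,0),\ f(1)=\mathrm{diag}(c,c)\text{ for some }c\in\mathbb{C}\}.$$
Let $\pi_t(f)=f(t)$ and $\pi_\infty(f)=c$. The irreducible representations of $R$ are $\pi_\infty$ and the $\pi_t$ with $0<t<1$. Comparing ranks at $0$ and $1$ shows that $R$ is stably projectionless. We write $r\sigma$ for the direct sum of $r$ copies of a representation $\sigma$.

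\begin{lem}\label{lem:razak}
Let $\mathcal{V}$ be a Hermitian vector bundle over a compact metric space $X$, and let $\sigma$ be a finite-dimensional representation of $D:=C(X,\mathrm{End}\,\mathcal{V})\otimes R$. Then there is $L\in\mathbb{N}$ with the following property. For every $q\geq2$ there are $k\in\mathbb{N}$ and a homomorphism $\psi:D\to M_k(R)$ such that, for every irreducible representation $\pi$ of $M_k(R)$,
$$\pi\circ\psi\cong r\sigma\oplus\varepsilon\oplus0$$
for some $r\geq q-1$ and some representation $\varepsilon$ of dimension at most $L$.
\end{lem}
\begin{proof}
Write $\simeq$ for homotopy of finite-dimensional representations after adding zero representations. We have $\pi_\infty\simeq\pi_t\simeq2\pi_\infty$ for all $t$. Hence $\pi\simeq2\pi$ for every irreducible representation $\pi$ of $R$, and so $\sigma\simeq2\sigma$. Choose a path $(\varepsilon_t)$ of representations on some $\mathbb{C}^L$ from $\sigma\oplus0$ to $2\sigma\oplus0$.

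Put $k=qL$, and let $\sigma'=q\sigma\oplus0$ act on $\mathbb{C}^k$. On $\mathbb{C}^{2k}$, concatenate the paths $r\sigma\oplus\varepsilon_t\oplus0$ for $r=q-1,\dots,2q-2$, using paths of unitaries to join equivalent endpoints. We get a path from $\sigma'\oplus0_k$ to $\sigma'\oplus\sigma'$. Such a path is a homomorphism $D\to M_k(R)$, and it has the required form.
\end{proof}

\begin{thm}\label{thm:nonexact}
There is a separable simple approximately subhomogeneous stably projectionless monotracial C$^*$-algebra $A$ such that $\Out(A)$ is not a normal subgroup of $\Pic(A)$. In particular, (\ref{eq:seq}) is not exact for $A$.
\end{thm}
\begin{proof}
We shall construct algebras $D_n=C(X_n,\mathrm{End}\,\mathcal{V}_n)\otimes R$ with actions of the symmetric group $S_3$, and equivariant embeddings $D_n\subset D_{n+1}$. Let $X_1=(S^2)^3$, let $\xi_i$ be the pullback of the Hopf line bundle from the $i$-th factor, and let $\mathcal{V}_1=\xi_1\oplus\xi_2\oplus\xi_3$. The group $S_3$ permutes the factors. Let $p_i$ be the projection onto $\xi_i$, let $h(t)=\mathrm{diag}(1,t)$, and put $a_i=p_i\otimes h$. Then $g(a_i)=a_{g(i)}$ for $g\in S_3$.

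Suppose that $D_1\subset\dots\subset D_n$ have been defined, with a dense sequence in each. Choose a finite-dimensional representation $\sigma_n$ of $D_n$ such that $\sigma_n(a_1)\neq0$ and $\|\sigma_n(f)\|\geq\|f\|/2$ for the first $n$ terms $f$ of each of these sequences. Apply Lemma \ref{lem:razak} to $\sigma_n$ and a number $q_n\geq2$, to be specified below, and obtain $\psi$. Put
$$\psi_n=\bigoplus_{g\in S_3}\psi\circ g^{-1}:D_n\to M_{k_n}(R),\qquad\bar\sigma_n=\bigoplus_{g\in S_3}\sigma_n\circ g^{-1},$$
where $k_n=6k$. Let $\zeta_n$ be the tautological line bundle over $\mathbb{C}P^{k_n}$. Omitting pullbacks from the notation, set
$$X_{n+1}=X_n\times\mathbb{C}P^{k_n},\qquad\mathcal{V}_{n+1}=\mathcal{V}_n\oplus(\mathbb{C}^{k_n}\otimes\zeta_n),$$
and embed $D_n$ in $D_{n+1}$ by $f\mapsto f\oplus\psi_n(f)$. Let $S_3$ act trivially on $\mathbb{C}P^{k_n}$ and $\zeta_n$, and by the regular representation on $\mathbb{C}^{k_n}=\ell^2(S_3)\otimes\mathbb{C}^k$. Then the embedding is equivariant.

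Every irreducible representation of $D_{n+1}$ restricts on $D_n$ to $r\bar\sigma_n\oplus\varepsilon\oplus0$, where $r\geq q_n-1$ and $\dim\varepsilon$ is bounded by a number $L_n$ independent of $q_n$. Every $\tau\in T(D_{n+1})$ has the form $\int\Tr\circ\pi\,d\mu(\pi)$ for a measure $\mu$ on the spectrum. This measure is finite, because $1\otimes(h-1/2)_+$ lies in the Pedersen ideal and has trace at least $1/2$ in every irreducible representation. So $\tau$ is bounded, and if $\tau\neq0$, there is $c>0$ such that
$$\|c\,\tau|_{D_n}-\Tr\circ\bar\sigma_n\|\leq L_n/(q_n-1).$$
Since $\Tr(\bar\sigma_n(a_1))>0$, we can choose $q_n$ so large that
\begin{equation}\label{eq:traces}
\|(\tau-\tau')|_{D_n}\|\leq1/n\quad\text{for all }\tau,\tau'\in T(D_{n+1})\text{ with }\tau(a_1)=\tau'(a_1)=1.
\end{equation}

Let $D$ be the inductive limit. It is nuclear and stably projectionless. If $0\neq f\in D_m$, then for all large $n$ we have $\sigma_n(f)\neq0$, so that $f$ is full in $D_{n+1}$. Hence $D$ is simple, and $T(D)\neq\{0\}$ by \cite{BC} and \cite{Haa}. Put $A=\overline{a_1Da_1}$, which is the limit of the subhomogeneous algebras $\overline{a_1D_na_1}$. Every trace in $T(A)=T(D)$ is bounded on $D_1$, so it has $d_\tau(a_1)<\infty$ and is bounded on $A$. By (\ref{eq:traces}), $A$ is monotracial.

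We claim that $a_i\not\precsim a_j$ for $i\neq j$. Otherwise $(a_i-1/2)_+\precsim a_j$ in some $D_n$. Put $\eta=\bigoplus_{m<n}\mathbb{C}^{k_m}\otimes\zeta_m$. The map $\id\otimes\pi_\infty$ on $D_n$ sends each $a_l$ to the direct sum of $p_l$ and an endomorphism of $\eta$. Hence $p_i\precsim p_j\oplus1_\eta$, so $\xi_i$ is isomorphic to a subbundle of $\xi_j\oplus\eta$. Now fix points in the two spheres other than the $j$-th. Over the remaining space $S^2\times\prod_{m<n}\mathbb{C}P^{k_m}$, the bundle $\xi_i$ is trivial, while $\xi_j\oplus\eta$ has the nonzero Euler class $e(\xi_j)\prod_{m<n}e(\zeta_m)^{k_m}$. This contradiction proves the claim.

By Lemma \ref{lem:stabilizer}, the preimage of $\Out(A)$ under $S_3\to\Out(D^s)\cong\Pic(A)$ is therefore $\{g\;|\;g(1)=1\}$. This subgroup is not normal in $S_3$.
\end{proof}

\section{Semicircular systems over non-unital C$^*$-algebras}\label{sec:free}
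In this section $C$ is a separable exact C$^*$-algebra with a faithful tracial state $\tau$. We shall embed $C$ in a simple monotracial algebra $\Gamma$. The construction is a non-unital form of the semicircular systems of Shlyakhtenko \cite{Sh}. We carry it out over $C^s$, so that trace scaling automorphisms extend.

Let $\mathcal{H}$ be the direct sum of countably many copies of $L^2(C^s,\tau)$. For $a$ in $\mathfrak{n}:=\{a\in C^s\;|\;\tau(a^*a)<\infty\}$, let $a_i$ denote the vector $a$ in the $i$-th copy. Let $\mathfrak{F}=\bigoplus_{n\geq0}\mathcal{H}^{\otimes n}$ be the full Fock space, with vacuum vector $\Omega$, vacuum projection $p$ and left creation operators $\ell(\xi)$. Let $\pi$ be the representation of $C^s$ on $\mathfrak{F}$ which is zero on $\Omega$ and acts on the first tensor factor of the other summands.

We identify $c\in C^s$ with the operator $p\otimes c+\pi(c)\otimes1$ on the Hilbert module $\mathfrak{F}\otimes C^s$, and put $L(\xi)=\ell(\xi)\otimes1$. Then
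$$cL(\xi)=L(c\xi),\qquad L(\xi)^*L(\eta)=\langle\xi,\eta\rangle1.$$
The C$^*$-algebra $\mathcal{T}$ generated by $C^s$ and the operators $L(\xi)b$, with $\xi\in\mathcal{H}$ and $b\in C^s$, is the Toeplitz algebra of the correspondence $\mathcal{H}\otimes C^s$. It is universal for representations of this correspondence, and it is exact (see \cite{Pim} and \cite[Section 4.6]{BO}). Compression by $p\otimes1$ gives a conditional expectation $E:\mathcal{T}\to C^s$.

Let $\Gamma^s\subset\mathcal{T}$ be the C$^*$-algebra generated by $C^s$ and the elements
$$s_i(a,b):=L(a_i)b+aL((b^*)_i)^*\qquad(i\in\mathbb{N},\ a,b\in\mathfrak{n}).$$
We have $c\,s_i(a,b)\,d=s_i(ca,bd)$ and $\|s_i(a,b)\|\leq\|a\|_2\|b\|+\|a\|\|b\|_2$. Hence an approximate unit for $C^s$ is one for $\Gamma^s$, and $\Gamma^s=\Gamma\otimes\mathbb{K}$ with $\Gamma:=e_{11}\Gamma^se_{11}\supset C$. The algebra $\Gamma$ is separable and exact.

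By the norm estimate, it is enough to take finite matrices $a,b$ over $C$ in the generators. Regard $e_{1j}$ as a unit vector in $L^2(C^s,\tau)$, and put $L_{ijk}=L((e_{1j})_i)e_{k1}$. Then $\Gamma$ is generated by $C$ and the elements
$$s_i(a\otimes e_{1j},b\otimes e_{k1})=a(L_{ijk}+L_{ikj}^*)b\qquad(a,b\in C).$$
Enumerate the operators $L_{ijj}$, $(L_{ijk}+L_{ikj})/\sqrt2$ and $(L_{ijk}-L_{ikj})/\sqrt{-2}$, where $j<k$, as $L_1,L_2,\dots$, and put $x_m=L_m+L_m^*$. Writing $1$ for $e_{11}$, we have
\begin{equation}\label{eq:rel}
\Gamma=C^*(C,\ Cx_mC\;|\;m\in\mathbb{N}),\qquad L_m^*cL_n=\delta_{mn}\tau(c)1\quad(c\in C+\mathbb{C}1).
\end{equation}
Note that $\Gamma x_m\Gamma\subset\Gamma$.

\begin{lem}\label{lem:trace}
The state $\varphi:=\tau\circ E$ is a faithful trace on $\Gamma$, and
$$\pi_\varphi(\Gamma)''=\pi_\tau(C)''*L(\mathbb{F}_\infty).$$
\end{lem}
\begin{proof}
The relations (\ref{eq:rel}) and the vacuum expectation form the standard model of a free semicircular family $(x_m)$ which is free from $C+\mathbb{C}1$ with respect to $\tau\circ E$ (see \cite{Sh}). So $\tau\circ E$ is tracial on $C^*(C,1,x_m\;|\;m\in\mathbb{N})$, and its von Neumann algebra is the stated free product. An approximate unit for $C$ converges strongly to $1$ there. Hence $\Gamma$ is weakly dense.

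Suppose that $y\in\Gamma$ and $\varphi(y^*y)=0$. Since $\varphi$ is a trace and $\tau$ is faithful, $E(z^*y^*yz)=0$ for all $z\in\Gamma^s$. Thus $y$ vanishes on $\Gamma^s(\Omega\otimes C^s)$. For a tensor $\zeta$ of length $n$, the vector $s_i(a,b)\zeta$ is $a_i\otimes b\zeta$ plus a shorter tensor. By induction on $n$, the span of $\Gamma^s(\Omega\otimes C^s)$ is dense in $\mathfrak{F}\otimes C^s$. Therefore $y=0$.
\end{proof}

\begin{lem}\label{lem:simple}
The algebra $\Gamma$ is simple and monotracial.
\end{lem}
\begin{proof}
Put $\Psi_n(y)=\frac1n\sum_{m=1}^nx_myx_m$. We first show that $\Psi_n(y)\to\varphi(y)1$ in norm for $y\in\Gamma$. Since $\|\Psi_n\|\leq4$, we may assume that $y$ is a polynomial in $C$ and $x_1,\dots,x_r$. By (\ref{eq:rel}), $y-E(y)$ is a sum of words, each of which begins with $cL_j$ or ends with $L_j^*c$ for some $j\leq r$ and $c\in C+\mathbb{C}1$. Hence $L_m^*yL_m=\varphi(y)1$ for $m>r$. The $L_m$ are isometries with orthogonal ranges, so each of
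$$\sum_{m\leq n}L_myL_m,\qquad\sum_{m\leq n}L_m^*yL_m^*,\qquad\sum_{m\leq n}L_myL_m^*$$
has norm at most $\sqrt n\|y\|$. The convergence follows.

Let $y$ be a nonzero positive element of a closed ideal of $\Gamma$, and let $w\in\Gamma$. Since $wx_my^{1/4}\in\Gamma$, the ideal contains $w\Psi_n(y)w^*$, and hence $\varphi(y)ww^*$. As $\varphi(y)>0$, we conclude that $\Gamma$ is simple.

Let $\sigma\in T(\Gamma)$, and let $w,z$ lie in the Pedersen ideal. The trace identity for the elements $wx_mz\in\Gamma$ gives
$$\sigma(w\Psi_n(zz^*)w^*)=\sigma(z^*\Psi_n(w^*w)z).$$
In the limit, $\varphi(zz^*)\sigma(ww^*)=\varphi(w^*w)\sigma(z^*z)$. Thus $\sigma$ is a multiple of $\varphi$.
\end{proof}

The proof of the next lemma restricts Pimsner's homotopy \cite{Pim} to $\Gamma^s$. This idea is due to Germain \cite{Ger}; see also \cite{HP}.

\begin{lem}\label{lem:K}
The map $K_0(C)\to K_0(\Gamma)$ is surjective.
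\end{lem}
\begin{proof}
By universality, $\pi$ extends to a representation of $\mathcal{T}$ with $\pi(L(\xi)b)=\ell(\xi)\pi(b)$. For $0\leq t\leq\pi/2$, define elements of $K(\mathfrak{F})\otimes\mathcal{T}+B(\mathfrak{F})\otimes1$ by
\begin{align*}
\vartheta_t(c)&=p\otimes c+\pi(c)\otimes1,\\
\vartheta_t(L(\xi)b)&=\cos t\;p\otimes L(\xi)b+\sin t\;\ell(\xi)p\otimes b+\ell(\xi)\pi(b)\otimes1.
\end{align*}
The second formula is $C^s$-bilinear with respect to the first. Its three terms have their ranges in the tensors of length $0$, length $1$ and length at least $2$, respectively. Hence
$$\vartheta_t(L(\xi)b)^*\vartheta_t(L(\eta)d)=\langle\xi,\eta\rangle\vartheta_t(b^*d).$$
So $(\vartheta_t)$ extends to a point-norm continuous path of homomorphisms on $\mathcal{T}$.

For a generator $s=L(\xi)b+aL(\eta)^*$ of $\Gamma^s$, we have
$$\vartheta_t(s)-\pi(s)\otimes1=\cos t\;p\otimes s+\sin t\,(\ell(\xi)p\otimes b+p\ell(\eta)^*\otimes a)\in K(\mathfrak{F})\otimes\Gamma^s.$$
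Thus $(\vartheta_t,\pi\otimes1)$ restricts to a homotopy of quasihomomorphisms from $\Gamma^s$ to $K(\mathfrak{F})\otimes\Gamma^s$. At $t=0$ we have the orthogonal sum $\vartheta_0(y)=p\otimes y+\pi(y)\otimes1$, so the induced map on $K_0(\Gamma^s)$ is the identity. At $t=\pi/2$ both maps take values in $K(\mathfrak{F})\otimes C^s+B(\mathfrak{F})\otimes1$ and agree modulo $K(\mathfrak{F})\otimes C^s$. So the induced map factors through $K_0(C^s)\to K_0(\Gamma^s)$.
\end{proof}

\begin{lem}\label{lem:extend}
Every $\beta\in\Aut(C^s)$ with $\tau\circ\beta=t\tau$ extends to an automorphism of $\Gamma^s$ which scales the trace by $t$.
\end{lem}
\begin{proof}
The formula $Ua_i=t^{-1/2}\beta(a)_i$ defines a unitary on $\mathcal{H}$ with $Uc=\beta(c)U$. Hence $c\mapsto\beta(c)$ and $L(\xi)b\mapsto L(U\xi)\beta(b)$ define an automorphism of $\mathcal{T}$. It sends $s_i(a,b)$ to $t^{-1/2}s_i(\beta(a),\beta(b))$, so it maps $\Gamma^s$ onto itself. Its scaling constant can be read off on $C^s$.
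\end{proof}

\section{Recovering the coefficient algebra}\label{sec:rigid}
In this section $B$ is a classifiable C$^*$-algebra such that $K_0(B)$ is torsion free and $K_1(B)=0$, and $\tau_B$ is an extremal tracial state on $B$ which vanishes on $K_0(B)$. We shall construct a monotracial algebra whose Picard group acts on $\Inv(B)$.

Let $\Lambda$ be Valette's group $\mathbb{Z}^{12}\rtimes\mathrm{Sp}(2,1)_{\mathbb{Z}}$. It is an ICC group with property (T), and Chifan, Das, Houdayer and Khan \cite{CDHK} proved that the II$_1$ factor $N:=L(\Lambda)$ has trivial fundamental group. Being linear, $\Lambda$ is exact \cite{GHW}. Let $\Gamma$ be the algebra of Section \ref{sec:free} for $C=C_r^*(\Lambda)\otimes B$ with the product of the canonical trace and $\tau_B$, and put
$$A:=\Gamma\otimes\mathcal{Z}.$$

\begin{pro}\label{pro:A}
The algebra $A$ is separable, simple, exact, $\mathcal{Z}$-stable, monotracial and stably projectionless. If $\beta\in\Aut(B^s)$ and $\tau_B\circ\beta=t\tau_B$, then $t\in\mathcal{F}(A)$.
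\end{pro}
\begin{proof}
The first five properties follow from Section \ref{sec:free}, since $\mathcal{Z}$ is simple, unital, nuclear and monotracial. By the K\"unneth formula, $K_0(C)=K_0(C_r^*(\Lambda))\otimes K_0(B)$, so the trace vanishes on $K_0(C)$. By Lemma \ref{lem:K}, it vanishes on $K_0(\Gamma)\cong K_0(A)$. Since the trace is faithful, $A^s$ has no nonzero projection. The last assertion follows from Lemma \ref{lem:extend} applied to $\id\otimes\beta$.
\end{proof}

From now on $\tau$ denotes the tracial state of $A$, and $M=\pi_\tau(A)''$. The weak closures $\mathcal{R}_1$ of $B$ and $\mathcal{R}_2$ of $\mathcal{Z}$ are hyperfinite II$_1$ factors \cite{Con}. Put $Q=\mathcal{R}_1\bar\otimes\mathcal{R}_2$ and $P=N\bar\otimes Q$. By Lemma \ref{lem:trace},
$$M=\big((N\bar\otimes\mathcal{R}_1)*L(\mathbb{F}_\infty)\big)\bar\otimes\mathcal{R}_2=P*_{\mathcal{R}_2}\big(L(\mathbb{F}_\infty)\bar\otimes\mathcal{R}_2\big).$$
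We use the following special cases of known theorems.

\begin{itemize}
\item[(a)] If $x\in M$ and $Nx\subset xP$, then $x\in P$ \cite[Theorem 1.2.1]{IPP}.
\item[(b)] Let $N_0\subset M$ be a II$_1$ subfactor with property (T) whose normalizer generates a factor $P_0$. Then $P_0$ can be unitarily conjugated into $P$ or into $L(\mathbb{F}_\infty)\bar\otimes\mathcal{R}_2$ \cite[Theorem 0.1]{IPP}.
\item[(c)] If $P=N_0\bar\otimes Q_0$, where $N_0$ and $Q_0$ are II$_1$ factors, $N_0$ does not have property Gamma and $Q_0$ is hyperfinite, then $N_0$ is unitarily conjugate to the first factor of $P=N^t\bar\otimes Q^{1/t}$ for some $t>0$ \cite{Po}.
\end{itemize}

The hypotheses of \cite{IPP} hold here. No corner of a II$_1$ factor with property (T) embeds in $\mathcal{R}_2$, and both inclusions of $\mathcal{R}_2$ are homogeneous in the sense of \cite{IPP} because they are inclusions of a tensor factor. The second alternative in (b) is impossible, since $L(\mathbb{F}_\infty)\bar\otimes\mathcal{R}_2$ has the Haagerup property \cite{CJ}. By (a), $N'\cap M=Q$ and the normalizer of $N$ generates $P$.

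Put $M^\infty=M\bar\otimes B(\ell^2)$ and $Q^\infty=Q\bar\otimes B(\ell^2)$. We identify $N$ with $N\otimes1$, so that $N'\cap M^\infty=Q^\infty$.

\begin{lem}\label{lem:rigid}
(i) For every $\alpha\in\Aut(M^\infty)$ there is a unitary $u\in M^\infty$ such that $u\alpha(N)u^*=N$.

(ii) Every unitary in $M^\infty$ which normalizes $N$ is the product of a unitary in $N$ and a unitary in $Q^\infty$.
\end{lem}
\begin{proof}
(i) Automorphisms of the tensor factor $\mathcal{R}_2\bar\otimes B(\ell^2)$ fix $N$ pointwise and can scale the trace by any constant. So we may assume that $\alpha$ preserves the trace. After an inner perturbation, $\alpha=\theta\otimes\id$ with $\theta\in\Aut(M)$. By (b) applied to $\theta(N)$, we may also assume that $\theta(P)\subset P$.

Applying (b) to $\theta^{-1}(N)$, we find a unitary $v$ with $v\theta^{-1}(P)v^*\subset P$. Since $N\subset\theta^{-1}(P)$, we get $Nv^*\subset v^*P$, and so $v\in P$ by (a). Hence $\theta(P)=P$. By (c), $\theta(N)$ is unitarily conjugate to some $N^t$. Then $N^t\cong N$, which forces $t=1$.

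(ii) Let $w$ normalize $N$, so that $xw=w\gamma(x)$ for all $x\in N$ and some $\gamma\in\Aut(N)$. By (a), the matrix entries of $w$ lie in $P$. Thus $w\in N\bar\otimes Q^\infty$. A nonzero slice $y\in N$ of $w$ satisfies $xy=y\gamma(x)$ for all $x\in N$, so $\gamma$ is inner. The assertion follows.
\end{proof}

Represent $M^\infty$ on $L^2(M^\infty,\tau)$ with canonical conjugation $J$, and let $e$ be the projection onto $L^2(Q^\infty)$. The basic construction $\langle M^\infty,e\rangle=(JQ^\infty J)'$ is a semifinite factor, and its trace $\hat\tau$ satisfies $\hat\tau(xex^*)=\tau(xx^*)$. Consider the norm closed spaces
$$\mathcal{D}:=\overline{\mathrm{span}}\,(A^s\cdot JNJ),\qquad I:=\overline{\mathrm{span}}\,(A^seA^s).$$
The first is a C$^*$-algebra, since $A^s$ commutes with $JNJ$. The use of a Kazhdan projection in the next lemma is modelled on \cite{Sk}.

\begin{lem}\label{lem:ideal}
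The space $I$ is a separable simple ideal of $\mathcal{D}$, and it is the only nonzero simple ideal of $\mathcal{D}$. There is an isomorphism $\Inv(I)\cong\Inv(B)$ under which $\hat\tau|_I$ corresponds to $\tau_B$.
\end{lem}
\begin{proof}
Let $u_g\in N$, $g\in\Lambda$, be the canonical unitaries. They are multipliers of $A^s$. The fixed vectors of the representation $g\mapsto u_gJu_gJ$ form the space $L^2(N'\cap M^\infty)=L^2(Q^\infty)$. By property (T), $e$ lies in the norm closed span of the $u_gJu_gJ$. Hence $A^se\subset\mathcal{D}$ and $I\subset\mathcal{D}$.

For $x\in N$ we have $JxJe=x^*e$ and $\|xe\|=\|x\|_2$, where the $2$-norm is that of $N$. So $JxJe$ is in the norm closure of $C_r^*(\Lambda)e$. It follows that $\mathcal{D}I\subset I$. Since $I$ is self-adjoint, it is an ideal.

We have $exe=E_Q(x)e$ for $x\in M^\infty$, where $E_Q$ is the trace preserving expectation onto $Q^\infty$. On $A^s$, the map $E_Q$ is $E\otimes\id_{\mathcal{Z}}$ followed by the slice map of the trace of $C_r^*(\Lambda)$. Thus $E_Q(A^s)=B^s\otimes\mathcal{Z}$. Therefore
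$$eIe=(B^s\otimes\mathcal{Z})e\cong B^s\otimes\mathcal{Z}$$
is a hereditary subalgebra of $I$. It is full, because $B^s\otimes\mathcal{Z}$ contains an approximate unit for $A^s$. Hence $I$ is simple and $\Inv(I)\cong\Inv(B)$. The statement on traces follows from $\hat\tau(be)=\tau(b)$ for positive $b\in B^s\otimes\mathcal{Z}$.

Finally, $A^sL^2(Q^\infty)$ has dense span, so $I$ acts nondegenerately. Thus $II'\neq0$ for every nonzero ideal $I'$ of $\mathcal{D}$. If $I'$ is simple, then $I'=I\cap I'=I$.
\end{proof}

\begin{pro}\label{pro:transfer}
There is a homomorphism $\Theta:\Pic(A)\to\Aut(\Inv(B))$ such that, whenever $\Theta([\alpha])=(\kappa,\Phi)$,
$$\Phi(f)(\tau_B)=S(\alpha)f(\tau_B)\qquad(f\in\mathrm{Aff}\,T(B)).$$
\end{pro}
\begin{proof}
Let $\alpha\in\Aut(A^s)$. It extends to $M^\infty$, and the unitary $U_\alpha$ on $L^2(M^\infty)$ given by $U_\alpha x=S(\alpha)^{-1/2}\alpha(x)$ implements $\alpha$ and commutes with $J$. Choose $u$ as in Lemma \ref{lem:rigid}(i), and put
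$$V=V(\alpha,u):=JuJU_\alpha.$$
Then $VaV^*=\alpha(a)$ for $a\in A^s$, and $VJxJV^*=Ju\alpha(x)u^*J$ for $x\in N$. So $V\mathcal{D}V^*=\mathcal{D}$, and $VIV^*=I$ by Lemma \ref{lem:ideal}.

By Lemma \ref{lem:rigid}(ii), another choice of $u$ multiplies $V$ on the left by $JnJ\,JqJ$, for unitaries $n\in N$ and $q\in Q^\infty$. Here $JqJ$ commutes with $\mathcal{D}$, and $JnJ$ is a multiplier of $I$. Hence the class of $\Ad V$ in $\Out(I)$ depends only on $\alpha$. We also have
$$V(\alpha,u)V(\alpha',u')=V(\alpha\alpha',u\alpha(u')).$$
If $\alpha=\Ad v$ for a unitary multiplier $v$ of $A^s$, then $U_\alpha=vJvJ$, and $V(\alpha,v^*)=v$ is a multiplier of $I$. So we obtain a homomorphism $\Pic(A)\to\Out(I)$. Let $\Theta$ be its composition with the action on $\Inv(I)\cong\Inv(B)$.

It remains to show that $\hat\tau\circ\Ad V=S(\alpha)\hat\tau$. The automorphism $\theta=\Ad u\circ\alpha$ of $M^\infty$ preserves $N$, and hence $Q^\infty$. So $U_\theta=uV$ commutes with $e$, which gives $VeV^*=u^*eu$. Thus $V$ normalizes the factor $\langle M^\infty,e\rangle$ and scales $\hat\tau$ by a constant. This constant is $S(\alpha)$, because for $a\in A^s$
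$$\hat\tau(Vaea^*V^*)=\hat\tau(\alpha(a)u^*eu\alpha(a)^*)=\tau(\alpha(aa^*))=S(\alpha)\hat\tau(aea^*).$$
\end{proof}

\section{Main result}\label{sec:main}
Fix a Polishable subgroup $H$ of $\Rp$ with its Polish topology. We shall first construct a suitable algebra $B$ for Section \ref{sec:rigid}.

Let $H_0$ be a countable dense subgroup of $H$. Put $F_0=\{1\}$, and choose inductively countable free groups $F_n$ and surjective homomorphisms
$$(p_n,\chi_n):F_n\to F_{n-1}\times H_0\qquad(n\geq1).$$
Let $F$ be the inverse limit of the $F_n$ under the maps $p_n$, and put
$$\mathcal{G}:=\{g=(g_n)\in F\;|\;\chi_n(g_n)\text{ converges in }H\},\qquad\chi(g):=\lim_n\chi_n(g_n).$$

\begin{lem}\label{lem:group}
The homomorphism $\chi:\mathcal{G}\to H$ is surjective, and every abelian subgroup of $\mathcal{G}$ is cyclic.
\end{lem}
\begin{proof}
Every sequence in $H_0$ has the form $(\chi_n(g_n))$ with $g\in F$. This gives surjectivity. Let $K$ be a nontrivial abelian subgroup of $F$. Its image $K_n$ in the free group $F_n$ is infinite cyclic for large $n$. The surjections $K_n\to K_{n-1}$ are then eventually isomorphisms. So $K$ embeds in $\varprojlim K_n\cong\mathbb{Z}$.
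\end{proof}

In the next proof we mark subgroups by divisibility at distinct primes. This is a classical device in abelian group theory (compare \cite{Cor}).

\begin{pro}\label{pro:B}
There are a classifiable C$^*$-algebra $B$ and a tracial state $\tau_B$ as in Section \ref{sec:rigid} with the following properties.

(i) There is an isomorphism $\mathcal{G}\cong\Aut(\Inv(B))$, $g\mapsto(\kappa_g,\Phi_g)$, such that $\Phi_g(f)(\tau_B)=\chi(g)f(\tau_B)$ for all $f$.

(ii) For every $h\in H$ there is $\beta\in\Aut(B^s)$ with $\tau_B\circ\beta=h\tau_B$.
\end{pro}
\begin{proof}
We begin with the $K_0$-group. Let $V=\bigoplus_{n,k\geq1}V_{n,k}$, where $V_{n,k}=\mathbb{Z}[F_n]$. The group $F$ acts on $V$ by left multiplication. Enumerate as $r_1,r_2,\dots$ the following maps, each extended by zero to an endomorphism of $V$: the maps $V_{n,k}\to V_{n,k'}$ given by right multiplication by elements of $F_n$, and the maps $V_{n,k}\to V_{n-1,k}$ induced by $p_n$ for $n\geq2$. They all commute with $F$.

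Suppose that $\lambda\in GL(\mathbb{Q}V)$ commutes with every $r_j$. Then $\lambda$ acts on $\mathbb{Q}V_{n,k}$ as left multiplication by a unit $w_n$ of $\mathbb{Q}[F_n]$ which is independent of $k$, and $p_n(w_n)=w_{n-1}$. Free groups are orderable, so their rational group algebras have only trivial units. Hence $\lambda=cg$ for some $c\in\mathbb{Q}^\times$ and $g\in F$.

In $W:=V\oplus V$, let $W_1=V\oplus0$ and $W_2=0\oplus V$, let $W_3$ be the diagonal, and let $W_{j+3}$ be the graph of $r_j$. Each $W_j$ has a complement $W_j'\cong V$ in $W$. Choose distinct primes $q_j$, and put
$$G:=\sum_j\mathbb{Z}[1/q_j]W_j\subset\mathbb{Q}W.$$
This is a countable torsion free group on which $F$ acts diagonally. Its localization at a prime $q$ is $\mathbb{Q}W_j\oplus\mathbb{Z}_{(q)}W_j'$ if $q=q_j$, and $\mathbb{Z}_{(q)}W$ otherwise. So $\mathbb{Q}W_j$ is the largest divisible subgroup of the localization at $q_j$, and every automorphism of $G$ preserves it. Therefore every automorphism of $G$ has the form $\lambda\oplus\lambda$ with $\lambda$ commuting with all $r_j$, that is, with $\lambda=cg$. Then $cG=G$. Since no localization of $G$ is divisible, $c=\pm1$. Hence $\Aut(G)=\{\pm1\}\times F$.

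Next we define the pairing. By Uspenskij's theorem \cite{Usp}, $H$ embeds as a topological group in $\mathrm{Homeo}(Y)$ for some compact metric space $Y$. The image is closed because $H$ is Polish. Adding an isolated point, we may assume that $H$ fixes a point $y_0\in Y$. Let $H$ act linearly on $C(Y,\mathbb{R})$ by
$$(h\cdot f)(y)=h\,f(h^{-1}y),$$
where the first $h$ on the right is regarded as a positive number. Let $(f_k)$ be a dense sequence in $C(Y,\mathbb{R})$, and let $X=Y\times(\mathbb{N}\cup\{\infty\})$. Define a $\mathbb{Q}$-linear map $\rho_0:\mathbb{Q}V\to C(X,\mathbb{R})$ by sending the basis element $x\in F_n$ of $V_{n,k}$ to the function which equals $\chi_n(x)\cdot f_k$ on $Y\times\{n\}$ and vanishes elsewhere. Put $\rho(v,v')=\rho_0(v)$ for $(v,v')\in G$.

All functions in $\rho(G)$ vanish on $Y\times\{\infty\}$. Let $B$ be given by Theorem \ref{thm:classification}(ii) for $G$, $\rho$ and the simplex of probability measures on $X$. Let $\tau_B$ be the point mass at $(y_0,\infty)$. Then $\mathrm{Aff}\,T(B)=C(X,\mathbb{R})$, and the assumptions of Section \ref{sec:rigid} hold.

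(i) The linear order automorphisms of $C(X,\mathbb{R})$ are the maps $f\mapsto w\,(f\circ\phi^{-1})$, with $w$ strictly positive and continuous and $\phi\in\mathrm{Homeo}(X)$. For $g\in\mathcal{G}$, put $h_n=\chi_n(g_n)$ and $h_\infty=\chi(g)$. The formulas
\begin{equation}\label{eq:phi}
\phi(y,n)=(h_ny,n),\qquad w(y,n)=h_n
\end{equation}
for $n\in\mathbb{N}\cup\{\infty\}$ define such a map $\Phi_g$. It satisfies $\Phi_g\circ\rho=\rho\circ\kappa_g$, where $\kappa_g$ is the action of $g$ on $G$, and $\Phi_g(f)(\tau_B)=\chi(g)f(\tau_B)$. This gives an injective homomorphism $\mathcal{G}\to\Aut(\Inv(B))$.

Conversely, let $(\kappa,\Phi)\in\Aut(\Inv(B))$, with $\Phi$ given by $w$ and $\phi$. Write $\kappa=\pm g$ with $g\in F$, and put $h_n=\chi_n(g_n)$. By the density of $(f_k)$, we have $\Phi(f)=\pm h_n\cdot f$ for all $f\in C(Y\times\{n\},\mathbb{R})$ and $n\in\mathbb{N}$. Positivity of $\Phi$ excludes the minus sign, and (\ref{eq:phi}) holds for finite $n$. Hence $\phi$ restricts to a homeomorphism of $Y\times\{\infty\}$. By the uniform continuity of $\phi$, the $h_n$ converge uniformly to this homeomorphism. Since $H$ is closed in $\mathrm{Homeo}(Y)$, the sequence $(h_n)$ converges in $H$. Thus $g\in\mathcal{G}$, and $\Phi=\Phi_g$ by the continuity of $w$ and $\phi$.

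(ii) Choose $g\in\mathcal{G}$ with $\chi(g)=h$. Since $B$ is simple, exact and $\mathcal{Z}$-stable, there is $b\in B^s_+$ with $d_\sigma(b)=\Phi_g(1)(\sigma)$ for all $\sigma\in T(B)$ \cite[Theorem 6.6]{ERS}. The scales of $B$ and $\overline{bB^sb}$ are the functions $1$ and $\Phi_g(1)$ on $X$. So these algebras are isomorphic, by Theorem \ref{thm:classification}(iii) applied to $(\kappa_g,\Phi_g)$. By Brown's theorem \cite{Br}, there is therefore $\beta\in\Aut(B^s)$ with $\beta(s\otimes e_{11})\sim b$, where $s\in B$ is strictly positive. By (i), $\tau_B\circ\beta$ is a multiple of $\tau_B$. The constant is $d_{\tau_B}(b)=\Phi_g(1)(\tau_B)=h$.
\end{proof}

We can now prove our main theorem.

\begin{thm}\label{thm:main}
For a subgroup $H$ of $\Rp$, the following are equivalent.

(i) $H$ is Polishable.

(ii) $H=\mathcal{F}(A)$ for some separable simple monotracial C$^*$-algebra $A$.

(iii) There is a separable simple exact $\mathcal{Z}$-stable stably projectionless monotracial C$^*$-algebra $A$ with an exact sequence
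\[\begin{CD}
1 @>>> \Out(A) @>>> \Pic(A) @>T>> H @>>> 1,
\end{CD}\]
such that $T$ maps every abelian subgroup of $\Pic(A)$ onto a cyclic group.
\end{thm}
\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i) by Proposition \ref{pro:polishable}.

Assume (i). Take $B$ from Proposition \ref{pro:B}, and let $A$ be the algebra of Section \ref{sec:rigid}. By Propositions \ref{pro:A} and \ref{pro:B}(ii), $A$ has the listed properties and $H\subset\mathcal{F}(A)$. By Propositions \ref{pro:transfer} and \ref{pro:B}(i), the map $S$ factors as
\[\begin{CD}
\Pic(A) @>\Theta>> \mathcal{G} @>\chi>> H.
\end{CD}\]
Hence $\mathcal{F}(A)=H$, and the image of every abelian subgroup is cyclic by Lemma \ref{lem:group}. The sequence is exact by \cite[Theorem 4.5]{Ror} and Theorem \ref{thm:exact}.
\end{proof}

\begin{cor}\label{cor:split}
Let $H$ be a Polishable subgroup of $\Rp$. The sequence (\ref{eq:seq}) splits for every separable simple exact $\mathcal{Z}$-stable stably projectionless monotracial $A$ with $\mathcal{F}(A)=H$ if and only if $H$ is cyclic.
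\end{cor}
\begin{proof}
A cyclic subgroup of $\Rp$ is trivial or isomorphic to $\mathbb{Z}$, so every surjection onto it splits. Conversely, take $A$ as in Theorem \ref{thm:main}(iii). The range of a splitting is an abelian subgroup of $\Pic(A)$ which is mapped onto $H$.
\end{proof}

\begin{ex}
(i) Take $H=\Rp$ in Theorem \ref{thm:main}(iii). By \cite[Proposition 3.5]{Na}, $A$ is isomorphic to each of its nonzero hereditary subalgebras, just like the Razak-Jacelon algebra. But $A^s$ has no trace scaling flow. Indeed, automorphisms which scale the trace by $2$ and by $3$ never commute, even modulo inner automorphisms.

(ii) Take $H=\{1\}$. Then $\Pic(A)=\Out(A)$, although $\pi_\tau(A)''$ is a McDuff factor and so has fundamental group $\Rp$.

(iii) The group $\{e^x\;|\;\sum_n\mathrm{dist}(n!\,x,\mathbb{Z})<\infty\}$ is an uncountable proper subgroup of $\Rp$. It is Polish for the metric defined by $|x|+\sum_n\mathrm{dist}(n!\,x,\mathbb{Z})$. Hence it is the fundamental group of a separable simple exact C$^*$-algebra.
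\end{ex}

The algebras in Theorem \ref{thm:main}(iii) that we constructed are not nuclear. Finally we shall consider the nuclear case.

\begin{thm}\label{thm:nuclear}
Let $A$ be a separable simple nuclear stably projectionless monotracial C$^*$-algebra which has strict comparison and satisfies the UCT. Then $A^s$ has a trace scaling flow. Consequently,
$$\Pic(A\otimes B)\cong\Out(A\otimes B)\rtimes\Rp$$
for every simple exact $\sigma$-unital monotracial C$^*$-algebra $B$, including $B=\mathbb{C}$.
\end{thm}
\begin{proof}
By \cite[Theorem 5.11]{Na}, $A$ is $\mathcal{Z}$-stable, and hence classifiable. Kishimoto \cite{K} constructed stable simple separable nuclear algebras with a unique trace up to scalars and with arbitrary countable $K$-groups. They are crossed products by $\mathbb{R}$ of Kirchberg algebras in the bootstrap class, so they satisfy the UCT, and their dual actions scale the trace. Let $D$ be such an algebra with $K_*(D)\cong K_*(A)$. Then $D\otimes\mathcal{Z}$ is classifiable and has a trace scaling flow. In particular, it is stably projectionless.

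Since the trace cones are single rays, the pairings of $A^s$ and $D\otimes\mathcal{Z}$ vanish by Theorem \ref{thm:classification}(i). Hence $A^s\cong D\otimes\mathcal{Z}$ by Theorem \ref{thm:classification}(iii), and $A^s$ has a trace scaling flow. Tensoring it with $\id_B$ gives one on $(A\otimes B)^s$. This flow splits the sequence (\ref{eq:seq}) for $A\otimes B$, which is exact by \cite[Theorem 4.5]{Ror} and Theorem \ref{thm:exact}.
\end{proof}

The flow on $(A\otimes B)^s$ exists whether or not $B$ is exact. So the map $T$ in \cite[Corollary 5.16]{Na} always has a homomorphic section, which answers the question raised after that corollary.

\begin{rem}
Two questions are not settled here. We have not been able to remove the UCT from Theorem \ref{thm:nuclear}; a counterexample without it would solve the UCT problem in the negative. We have also not decided whether an algebra as in Theorem \ref{thm:nonexact} can have stable rank one.
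\end{rem}

\end{document}
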